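\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{cora}{Corollary~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
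\newcommand{\Uu}{\mathcal{U}}
\newcommand{\ord}{\mathrm{OR}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{Tall Cardinals and the Core Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $n$ tall cardinals, infinitely many tall cardinals and a proper
class of tall cardinals are each equiconsistent with as many strong cardinals.
This comes from a downward absoluteness theorem. Suppose that no inner model has
a Woodin cardinal and that $\kappa$ is tall in $V$. If no extender of the core
model $\cK$ has generators reaching a strong cardinal of its ultrapower, or if
the singular cardinal hypothesis holds on a final segment of $\kappa$, then in
$\cK$ the cardinal $\kappa$ is strong or a measurable limit of strong cardinals.
\end{abstract}

\maketitle

\section{Introduction}

Tallness is related to strongness as strong compactness is related to
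supercompactness. Hamkins \cite{tall} showed that the least measurable cardinal
can be tall. He also showed, using work of Gitik \cite{Gitik}, that one tall
cardinal is nevertheless equiconsistent with one strong cardinal.

\begin{definition}
A cardinal $\kappa$ is \emph{tall} iff for each ordinal $\alpha$ some elementary
$j:V\rightarrow M$, with $M$ transitive, has critical point $\kappa$ and
satisfies $j(\kappa)>\alpha$ and ${}^{\kappa}M\subseteq M$. It is \emph{strong}
iff the same holds with $V_{\alpha}\subseteq M$ in place of
${}^{\kappa}M\subseteq M$.
\end{definition}

Strong cardinals are tall, and so are measurable limits of tall cardinals
\cite{tall}. Fernandes and Schindler \cite{FS} proved that an iterable extender
model, if no inner model has a Woodin cardinal, has no tall cardinals besides
the strong cardinals and their measurable limits. Their universe is its own core
model $\cK$. In this paper $V$ need not be $\cK$, and we ask what a tall cardinal
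of $V$ looks like in $\cK$. This is the question on which consistency strength
depends, and our answer gives the following.

\begin{cora}
In each line the two statements are equiconsistent over $\zfc$.
\begin{enumerate}
\item[(a)] There are $n$ tall cardinals; there are $n$ strong cardinals
$(n<\omega)$.
\item[(b)] There are infinitely many tall cardinals; there are infinitely many
strong cardinals.
\item[(c)] There is a proper class of tall cardinals; there is a proper class of
strong cardinals.
\item[(d)] There is a measurable limit of tall cardinals; there is a measurable
limit of strong cardinals.
\end{enumerate}
\end{cora}

\begin{convention}
Premice have Mitchell--Steel indexing \cite{FSIT,Outline}. We write $\nu(E)$ for
the natural length of an extender $E$ and $i_{E}$ for its ultrapower map.
\end{convention}

\begin{definition}\label{DefReach}
Let $\cP$ be a premouse and $\rho$ a limit cardinal of $\cP$. An ordinal
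$\delta<\rho$ is \emph{strong to $\rho$ in $\cP$} iff
$\{\gamma<\rho\mid\crit(E^{\cP}_{\gamma})=\delta\}$ is unbounded in $\rho$.

Let $F=E^{\cP}_{\gamma}$ have critical point $\alpha$. Then $F$ \emph{reaches a
strong cardinal} iff some $\delta$ with $\alpha<\delta<\nu(F)$ is strong to
$i_{F}(\alpha)$ in $\Ult(\cP|\gamma,F)$.
\end{definition}

\begin{thma}
Assume that no inner model has a Woodin cardinal, and let $\kappa$ be tall.
Suppose that at least one of the following holds:
\begin{enumerate}
\item[(I)] no extender on the sequence of $\cK$ reaches a strong cardinal;
\item[(II)] $2^{\lambda}=\lambda^{+}$ for all sufficiently large strong limit
cardinals $\lambda<\kappa$ of cofinality $\omega$.
\end{enumerate}
Then $\cK\models$ ``$\kappa$ is strong or a measurable limit of strong
cardinals''.
\end{thma}

\begin{remark}
Hypothesis (II) holds when $V=\cK$, so Theorem A contains the characterization
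of tall cardinals in \cite{FS}, though not its level-by-level form. The main case
is (I), which puts no restriction on cardinal arithmetic. If (I) fails, then an
initial segment of $\cK$ is a model of $\zfc$ with a measurable limit of strong
cardinals (see the proof of Theorem~\ref{Dichotomy}). Thus (I) holds beyond the
range of the core model for almost linear iterations \cite{ALI}. We do not know
whether Theorem A remains true when both (I) and (II) fail.
\end{remark}

We now outline the proof. Let $j:V\rightarrow M$ witness a large degree of
tallness. By a theorem of Schindler \cite{Iterates}, $j\rest\cK$ is the map of an
iteration tree $\Tt$ from $\cK$ to $\cK^{M}$. If the conclusion of Theorem A
fails, then a fixed initial segment of $\cK$ is responsible for moving $\kappa$.
So far we follow \cite{FS}, where $\Tt$ is finite because $V=\cK$. In general
$\Tt$ is infinite, and the problem is to bound its length.

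The closest earlier result is Gitik's theorem \cite{Gitik} that an extender used
uncountably often in such an iteration can be reconstructed in $M$ from
sequences of indiscernibles, or \emph{threads}. See \cite{AG} for further lower
bounds concerning tall cardinals and \cite{Chang} for more on threads. For
non-overlapping extenders, pressing down shows that a long iteration does use
images of one extender uncountably often. This argument is not available once an
extender overlaps a measurable cardinal, as happens far below two strong
cardinals: the extender can be stretched by a different amount before each use.

We get around this in two steps. First we look at stage $\lambda^{+}$ of $\Tt$,
where $\lambda$ is a strong limit cardinal of cofinality $\omega_{1}$. An extender
used before that stage is a union of $\omega_{1}$ pieces of size less than
$\lambda$. Reflecting the pieces separately produces threads, even if no extender
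is ever repeated (Lemma~\ref{ThreadsExist}). Each thread is in $M$, but the
assignment of threads to generators need not be. In the second step we find a
substitute for this assignment in a generic extension of $M$. The generic
absoluteness of the core model then puts the extender into $\cK^{M}$
(Theorem~\ref{Recover}), which is impossible. The outcome is the following
bound.

\begin{thmb}
Assume that no inner model has a Woodin cardinal and that \textup{(I)} holds. Let
$\beta<\kappa<\Theta$, where $\Theta$ is a limit cardinal of $\cK$ with
$\cf^{\cK}(\Theta)=\omega$ and no $\delta\in(\beta,\Theta)$ is strong to $\Theta$
in $\cK$. If $j:V\rightarrow M$ has critical point $\kappa$ and
${}^{\kappa}M\subseteq M$, then
\[ j(\kappa)<\beth_{\omega_{1}}(|\Theta|)^{+}. \]
\end{thmb}

The two steps occupy Section~3. Theorems A and B are proved in Section~4, and
Corollary A in Section~5.

\section{Preliminaries}

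This section states the results that we quote. For a premouse $\cP$, the level of
height $\gamma$ is $\cP||\gamma$, and $\cP|\gamma$ is that level without its top
extender. No extender on the sequence of our premice is of superstrong type, so
$\lh(E)<i_{E}(\crit(E))$. We put
\[ E\rest\nu=\{(a,X)\mid n<\omega,\ X\subseteq\crit(E)^{n},\
a\in\nu^{n}\cap i_{E}(X)\}. \]
Two extenders are \emph{compatible} iff they have the same critical point and the
same restriction to the smaller of their natural lengths. All iteration trees are
normal, with models $\cM_{\xi}$, extenders $E_{\xi}$ and maps $i_{\xi,\eta}$. So
the tree predecessor of $\eta+1$ is the least $\zeta$ with
$\crit(E_{\eta})<\nu(E_{\zeta})$.

The next two facts are basic fine structure, see \cite[Sections 2 and
3]{Outline}. Part (a) of the first is the initial segment condition, applied at
the successor cardinals below $\rho$.

\begin{fact}\label{FactExt}
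Let $E=E^{\cP}_{\gamma}$ have critical point $\delta$.
\begin{enumerate}
\item[(a)] If $\rho\in(\delta,\gamma)$ is a limit cardinal of $\cP|\gamma$, then
$\rho\leq\nu(E)$, $\delta$ is strong to $\rho$ in $\cP|\gamma$, and
$E\rest\nu\in\cP|\rho$ for every $\nu<\rho$.
\item[(b)] $\cf(\gamma)\leq(\delta^{+})^{\cP|\gamma}$.
\item[(c)] $\gamma$ is not a cardinal in any transitive model of $\zfc$ which has
$\cP|\gamma$ and $E\rest\nu(E)$ as elements.
\end{enumerate}
\end{fact}

\begin{fact}\label{FactTree}
\begin{enumerate}
\item[(a)] If $\xi<\eta$ are nodes of an iteration tree, then $\cM_{\xi}$ and
$\cM_{\eta}$ agree below $\lh(E_{\xi})$, which is a successor cardinal of
$\cM_{\eta}$. The ordinals $\nu(E_{\xi})$ are strictly increasing.
\item[(b)] If $\zeta$ is the predecessor of $\eta+1\leq_{T}\xi$ and
$(\zeta,\xi]_{T}$ has no drop, then $i_{\eta+1,\xi}$ is the identity on
$\nu(E_{\eta})$. Hence $E_{\eta}\rest\nu(E_{\eta})$ is derived from
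$i_{\zeta,\xi}$.
\item[(c)] Extenders used on opposite sides of a comparison are not compatible.
\end{enumerate}
\end{fact}

\begin{convention}
Until the end of Section~4 we assume that no inner model has a Woodin cardinal.
This assumption passes to inner models and to set-generic extensions. Inner
models satisfy $\zfc$.
\end{convention}

\begin{thm}[Jensen--Steel {\cite[Theorem 1.1]{JS}}]\label{JSthm}
The core model $\cK$ is a definable, iterable, proper class premouse, and it is
not changed by set forcing. If $\gamma\geq\omega_{2}$ is a successor cardinal of
$\cK$, then $\cf(\gamma)\geq|\gamma|$. In particular
$(\lambda^{+})^{\cK}=\lambda^{+}$ for every singular cardinal $\lambda$.
\end{thm}

\begin{thm}[Schindler \cite{Iterates}]\label{Schindler}
If $N$ is an inner model and ${}^{\omega}N\subseteq N$, then $\cK^{N}$ is the last
model of an iteration tree on $\cK$. If moreover $j:V\rightarrow N$ is
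elementary, then the main branch does not drop and its map is $j\rest\cK$.
\end{thm}

We use the usual criterion for iterability below a Woodin cardinal, see
\cite[\S2]{CMIP} and \cite[\S2]{JS}. For a tree $\Uu$ of limit length with common
part model $\cM(\Uu)$, let $Q(\Uu)$ be the first level of $L[\cM(\Uu)]$ which
projects below $\delta(\Uu)$ or defines a counterexample to its Woodinness. Call
a countable premouse \emph{bad} iff it carries a countable putative tree $\Uu$,
with $Q(\Uu\rest\xi)\trianglelefteq\cM_{\xi}$ at all limit nodes $\xi$, such that
\begin{itemize}
\item $\Uu$ has an ill-founded last model, or
\item $\Uu$ has limit length, $Q(\Uu)$ exists, and no cofinal branch has a model
with initial segment $Q(\Uu)$.
\end{itemize}
Being bad is $\Sigma^{1}_{2}$ in the codes.

\begin{fact}\label{FactBad}
Let $\cP$ be a premouse satisfying $\zfc+{}$``there is no Woodin cardinal'', and
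let $\Omega$ be an uncountable cardinal. Then $\cP$ is $(\Omega+1)$-iterable iff
no bad premouse embeds elementarily into $\cP$.
\end{fact}

If $\Omega$ is measurable, then $\cK|\Omega$ is the core model of \cite{CMIP}. We
take the notion of a thick (that is, $A_{0}$-thick) subset of $\Omega$ from there,
together with the following properties.

\begin{fact}[Steel {\cite[\S\S3--5]{CMIP}}]\label{FactThick}
Let $\Omega$ be measurable and $\tau<\Omega$.
\begin{enumerate}
\item[(a)] There is a \emph{soundness witness} $\cS$ for $\cK|\tau$. This is an
$(\Omega+1)$-iterable premouse of height $\Omega$, satisfying $\zfc$ and without
Woodin cardinals, such that $\cS|\tau=\cK|\tau$, the set $\Omega$ is thick in
$\cS$, and $\cK|\tau\subseteq\Hull^{\cS}(\Gamma)$ for all thick $\Gamma$. It
remains one after forcing of size less than $\Omega$.
\item[(b)] Finite intersections of thick sets are thick. If
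$i:\cS\rightarrow\cS'$ is a well-founded ultrapower by an extender in
$V_{\Omega}$, then the fixed points of $i$ are thick in both models.
\item[(c)] If $\Omega$ is thick in two $(\Omega+1)$-iterable premice of height
$\Omega$, then their comparison ends in a common model with no drop on either
main branch, and both iteration maps have thick sets of fixed points.
\end{enumerate}
\end{fact}

\section{Recovering extenders from threads}

In this section $N$ is an inner model and $W=\cK^{N}$. ``For almost all $k$''
means for all sufficiently large $k<\omega_{1}^{N}$.

\begin{definition}\label{DefThread}
Let $\alpha<\theta$ be inaccessible in $W$. An \emph{$(\alpha,\theta)$-map} is a
$\Sigma_{0}$-elementary
\[ \pi:W|\alpha^{+W}\rightarrow W|\theta^{+W} \]
with critical point $\alpha$ such that $\pi(\alpha)=\theta$ and
$\pi(W|\alpha)=W|\theta$. We write $G_{\pi}$ for the extender of length $\theta$
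derived from it.

\emph{Threads in $N$} for $\pi$ are functions
$t_{\xi}:\omega_{1}^{N}\rightarrow\alpha$, for $\xi<\theta$, each of which belongs
to $N$, with the following property. Whenever
$X\in\mathcal{P}(\alpha^{n})\cap W$ and $a=(\xi_{1},\dots,\xi_{n})\in\pi(X)$,
\[ t_{a}(k):=(t_{\xi_{1}}(k),\dots,t_{\xi_{n}}(k))\in X
\quad\text{for almost all }k. \]
\end{definition}

Neither $\pi$ nor the sequence $\langle t_{\xi}\mid\xi<\theta\rangle$ is required
to be in $N$.

\begin{thm}\label{Recover}
Let $\pi$ be an $(\alpha,\theta)$-map with threads in $N$, and suppose that some
$\Omega>\theta$ is measurable in $N$. Let $\alpha<\nu<\theta$, and suppose that no
$\delta\in(\alpha,\nu)$ is strong to $\theta$ in $W$. Then
$G_{\pi}\rest\nu\in W|\theta$.
\end{thm}

\begin{proof}
Suppose not. Let $A$ be the set of functions from $\omega_{1}^{N}$ to $\alpha$
which lie in $N$. Choose an $N$-cardinal $\chi<\Omega$ which is at least the
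$N$-cardinality of $A$ and of $W|\theta^{+W}$. Let $g\subseteq\Col(\omega,\chi)$
be generic over $V$. In $N[g]$ there is a real coding $W|\theta^{+W}$, the set
$A$, and the relation
\[ \text{``$(s_{1}(k),\dots,s_{n}(k))\in X$ for almost all $k$''} \]
between tuples from $A$ and elements $X$ of $W|\alpha^{+W}$. The statement
\begin{equation}\label{Sigma11}
\text{there is an $(\alpha,\theta)$-map $\sigma$ with threads in $A$ such that
$G_{\sigma}\rest\nu\notin W|\theta$}
\end{equation}
is $\Sigma^{1}_{1}$ in this real. It holds in $V[g]$, so it holds in $N[g]$. From
now on we work in $N[g]$. Fix $\sigma$ and $\langle t_{\xi}\mid\xi<\theta\rangle$
witnessing \eqref{Sigma11} there, and put $G=G_{\sigma}$.

Let $\tau=\chi^{+N}$ and let $\cS\in N$ be a soundness witness for $W|\tau$. It
has the same subsets of $\alpha$ as $W$, so we can form
\[ i:\cS\rightarrow\cS'=\Ult(\cS,G). \]

\begin{claim}
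$\cS'$ is well-founded and $(\Omega+1)$-iterable.
\end{claim}

\begin{proof}
Let $B$ be the set of functions from $\omega_{1}^{N}$ to $\cS$ which lie in $N$.
For each $x\in\cS'$ choose $a$ and $f$ with $x=[a,f]$, and put
$x^{*}(k)=f(t_{a}(k))$. Then $x^{*}\in B$. By \L o\'s's theorem and the definition
of threads,
\begin{equation}\label{Los}
\cS'\models\varphi(x_{1},\dots,x_{n})\ \Longrightarrow\
\cS\models\varphi(x_{1}^{*}(k),\dots,x_{n}^{*}(k))\text{ for almost all }k.
\end{equation}
The relation ``$u(k)\in v(k)$ for almost all $k$'' on $B$ is well-founded in $N$,
so it has a rank function. By \eqref{Los}, $\cS'$ is well-founded.

Let $S\in N$ be the Shoenfield tree on $\omega\times\Omega$ for the set of reals
which code the elementary diagram of a bad premouse, presented with universe
$\omega$. In $N$, let $U$ be the tree of finite attempts to build a real $z$, a
branch through $S_{z}$, and a sequence $\langle u_{m}\mid m<\omega\rangle$ in $B$,
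such that whenever $\varphi(m_{1},\dots,m_{n})$ is in the diagram $z$,
\[ \cS\models\varphi(u_{m_{1}}(k),\dots,u_{m_{n}}(k))\text{ for almost all }k. \]
Suppose that $\cS'$ is not $(\Omega+1)$-iterable. By Fact~\ref{FactBad} and
\eqref{Los}, $U$ has an infinite branch in $N[g]$. So it has one in $N$. This
branch involves only countably many formulas, so in $N$ a single
$k<\omega_{1}^{N}$ works for all of them. Then $m\mapsto u_{m}(k)$ embeds a bad
premouse elementarily into $\cS$. This contradicts Fact~\ref{FactBad} in $N$.
\end{proof}

For functions $f:\alpha^{n}\rightarrow W|\alpha$ in $W$, the map
$[a,f]\mapsto\sigma(f)(a)$ is an isomorphism of $i(W|\alpha)$ onto
$\sigma(W|\alpha)$. It follows that
\[ \crit(i)=\alpha,\qquad i(\alpha)=\theta,\qquad \cS'|\theta=W|\theta, \]
and that $G$ is derived from $i$.

Compare $\cS$ with $\cS'$. Fact~\ref{FactThick} gives iteration maps
$e:\cS\rightarrow\cR$ and $e':\cS'\rightarrow\cR$, and a thick set of ordinals
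fixed by all of $e$, $e'$ and $i$. The hull of this set in $\cS$ contains
$W|\tau$, so
\begin{equation}\label{Commute}
e(x)=e'(i(x))\quad\text{for all }x\in W|\tau.
\end{equation}
In particular $e(\alpha)\geq\theta$. Let $E$ be the first extender applied along
the main branch on the side of $\cS$.

The models $\cS$ and $\cS'$ agree below their common limit cardinal $\theta$. So
every extender used in the comparison has index above $\theta$, and
Fact~\ref{FactExt}(a) applies to it with $\rho=\theta$. If its critical point is
below $\theta$, then that critical point is strong to $\theta$ in $W$. By
hypothesis, therefore, none of these critical points lies in $(\alpha,\nu)$. This
leaves two cases.

$\blacktriangleright$ Suppose $\delta=\crit(e')\leq\alpha$. Let $E'$ be the first
extender applied along the main branch on the side of $\cS'$. By \eqref{Commute},
$e$ and $e'$ agree below $\alpha$, and $e$ moves $\alpha$. So $\crit(e)=\delta$.
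For $X\in\mathcal{P}(\delta^{n})\cap W$ we have $i(X)\cap\delta^{n}=X$, hence
\[ e(X)\cap e'(\delta)^{n}=e'(i(X)\cap\delta^{n})=e'(X). \]
Since $\nu(E')\leq e'(\delta)$, Fact~\ref{FactTree}(b) shows that $E$ and $E'$ are
compatible. This contradicts Fact~\ref{FactTree}(c).

$\blacktriangleright$ Suppose $e'$ is the identity on $\nu$. Then
$\crit(e)=\alpha$. For $a\in\nu^{n}$ and $X\in\mathcal{P}(\alpha^{n})\cap W$,
\[ a\in i(X)\iff a\in e'(i(X))\iff a\in e(X). \]
As $\nu<\theta\leq\nu(E)$, this says that $G\rest\nu=E\rest\nu$. But
$E\rest\nu\in W|\theta$ by Fact~\ref{FactExt}(a), contrary to \eqref{Sigma11}.
\end{proof}

We shall apply Theorem~\ref{Recover} to the maps along a long branch.

\begin{definition}\label{DefClub}
Let $\mu$ be an uncountable regular cardinal and $\Tt$ an iteration tree of length
greater than $\mu$. A \emph{critical club of $\Tt$ at $\mu$} is a club
$C\subseteq[0,\mu)_{T}$ of limit ordinals, lying above all drops on
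$[0,\mu)_{T}$, such that for all $\alpha<\theta$ in $C\cup\{\mu\}$:
\begin{itemize}
\item $\lh(E_{\xi})<\alpha$ for all $\xi<\alpha$,
\item $\crit(i_{\alpha,\theta})=\alpha$ and $i_{\alpha,\theta}(\alpha)=\theta$.
\end{itemize}
\end{definition}

\begin{remark}\label{RemClub}
Suppose that $C$ is such a club and that $W$ is the last model of $\Tt$. For
$\alpha\in C$, the extender applied to $\cM_{\alpha}$ along $[0,\mu)_{T}$ has
critical point $\alpha$ and causes no drop, and its index is a cardinal of $W$
below $\mu$. So $\alpha$ is inaccessible in $W$, $\alpha^{+W}<\mu$, and
$\cM_{\alpha}$ and $W$ have the same subsets of $\alpha$ and agree below
$\alpha^{+W}$. Therefore $\mu$ is a limit cardinal of $W$, and for $\alpha<\theta$
in $C$ the restriction of $i_{\alpha,\theta}$ to $W|\alpha^{+W}$ is an
$(\alpha,\theta)$-map.
\end{remark}

\begin{lemma}\label{ThreadsExist}
Suppose that ${}^{\omega_{1}}N\subseteq N$ and that $\Tt$ has last model $W$. Let
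$\lambda$ be a strong limit cardinal of cofinality $\omega_{1}$, and let $C$ be a
critical club of $\Tt$ at $\mu=\lambda^{+}$. Then there are $\alpha<\theta$ in $C$
such that $i_{\alpha,\theta}\rest(W|\alpha^{+W})$ has threads in $N$.
\end{lemma}

\begin{proof}
We work in $V$. For $\gamma\in C$ we have $\gamma^{+W}<\mu$, so we can choose an
enumeration $\langle Z_{\gamma,\zeta}\mid\zeta<\lambda\rangle$, with repetitions
allowed, of
\[ \{i_{\gamma,\mu}(X)\mid n<\omega,\ X\in\mathcal{P}(\gamma^{n})\cap W\}. \]
Note that $\lambda^{\omega}=|H_{\lambda}|=\lambda$. By taking the union of a
suitable chain of length $\omega_{1}$, we obtain $Y\prec H_{\mu^{+}}$ of size
$\lambda$ such that
\begin{itemize}
\item $\lambda$, $C$ and
$\langle Z_{\gamma,\zeta}\mid\gamma\in C,\ \zeta<\lambda\rangle$ belong to $Y$,
\item $H_{\lambda}\subseteq Y$ and ${}^{\omega}Y\subseteq Y$,
\item the ordinal $\alpha=Y\cap\mu$ has cofinality $\omega_{1}$.
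\end{itemize}
Then $\alpha>\lambda$, and $\alpha$ is a limit point of $C$. Let $\theta$ be the
next element of $C$ and fix a bijection $h:\lambda\rightarrow\theta$. Fix also
increasing sequences $\langle\alpha_{k}\mid k<\omega_{1}\rangle$ cofinal in
$C\cap\alpha$ and $\langle\lambda_{k}\mid k<\omega_{1}\rangle$ cofinal in
$\lambda$.

For $k<\omega_{1}$ and $f:\lambda_{k}\rightarrow\mu$, define the \emph{pattern} of
$f$ by
\[ p_{k}(f)=\{(l,\zeta,u)\mid l\leq k,\ \zeta<\lambda_{k},\
u\in\lambda_{k}^{<\omega},\ f\circ u\in Z_{\alpha_{l},\zeta}\}. \]
The set $p_{k}(h\rest\lambda_{k})$ is in $H_{\lambda}$ and the sequence
$\langle\alpha_{l}\mid l\leq k\rangle$ is countable, so both belong to $Y$. By
elementarity there is $h_{k}:\lambda_{k}\rightarrow\mu$ in $Y$ with
\[ p_{k}(h_{k})=p_{k}(h\rest\lambda_{k}). \]
Since $\lambda_{k}\subseteq Y$, all values of $h_{k}$ are below $\alpha$. For
$\zeta<\lambda$ and $k<\omega_{1}$ put
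\[ t_{h(\zeta)}(k)=\begin{cases}
h_{k}(\zeta)&\text{if }\zeta<\lambda_{k},\\
0&\text{otherwise.}\end{cases} \]
Each $t_{\xi}$ is an $\omega_{1}$-sequence of ordinals, so it belongs to $N$.

Let $X\in\mathcal{P}(\alpha^{n})\cap W$ and $a=h\circ u\in i_{\alpha,\theta}(X)$.
Because $\cM_{\alpha}$ is a direct limit, $X$ is the image of a subset of
$\alpha_{l}^{n}$ in $\cM_{\alpha_{l}}$ for some $l$. So
$i_{\alpha,\mu}(X)=Z_{\alpha_{l},\zeta}$ for some $\zeta$. Moreover
$a\in Z_{\alpha_{l},\zeta}$, since $\crit(i_{\theta,\mu})=\theta$. Suppose that
$k\geq l$ and that $\lambda_{k}$ exceeds $\zeta$ and the entries of $u$. Then
$(l,\zeta,u)\in p_{k}(h_{k})$, and so
\[ t_{a}(k)=h_{k}\circ u\in i_{\alpha,\mu}(X)\cap\alpha^{n}=X. \qedhere \]
\end{proof}

\begin{lemma}\label{Preserve}
If \textup{(I)} holds, then no extender on the sequence of a model of an
iteration tree on $\cK$ reaches a strong cardinal.
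\end{lemma}

\begin{proof}
The absence of such extenders passes to initial segments, and iteration maps are
$\Sigma_{1}$-elementary between drops. So it is enough to see that the presence of
such an extender is a $\Sigma_{1}$ property of a premouse $\cP$, or of its squash
if $\cP$ has type 3.

This is clear for the proper initial segments which are elements of that
structure. Suppose that $\cP$ has a top extender $F$, with critical point
$\alpha$. All proper initial segments of $\cP$ are initial segments of
$i_{F}(\cP|\alpha)$, so if one of them has an extender reaching a strong cardinal,
then so does $\cP|\alpha$. It remains to consider $F$. Put
\[ X=\{(u,v)\in\alpha^{2}\mid\text{some }\delta\in(u,v]
\text{ is strong to }\alpha\text{ in }\cP\}. \]
Then $F$ reaches a strong cardinal iff $(\alpha,\xi)\in i_{F}(X)$ for some
$\xi<\nu(F)$. This is $\Sigma_{1}$, because $\alpha$ is named in the language of
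premice, while $\nu(F)$ is either named in it or is the height of the squash.
\end{proof}

\begin{thm}\label{NoClub}
Assume \textup{(I)}. Suppose that ${}^{\omega_{1}}N\subseteq N$, and let $\Tt$ be
the tree from $\cK$ to $W$. Let $\lambda$ be a strong limit cardinal of cofinality
$\omega_{1}$, and suppose that some $\Omega\geq\lambda^{+}$ is measurable in $N$.
Then $\Tt$ has no critical club at $\lambda^{+}$.
\end{thm}

\begin{proof}
Otherwise let $\alpha<\theta$ be given by Lemma~\ref{ThreadsExist}, and let
$\pi=i_{\alpha,\theta}\rest(W|\alpha^{+W})$. Let $\eta+1$ be the successor of
$\alpha$ on $[0,\theta]_{T}$. Put $F=E_{\eta}$ and $\nu=\nu(F)$. Then
$\alpha=\crit(F)<\nu<\theta$, and $F\rest\nu=G_{\pi}\rest\nu$ by
Fact~\ref{FactTree}(b).

The map $i_{\eta+1,\theta}$ is the identity on $\nu$, and it sends
$i_{F}(W|\alpha)=i_{\alpha,\eta+1}(W|\alpha)$ to $W|\theta$. So if some
$\delta\in(\alpha,\nu)$ were strong to $\theta$ in $W$, then $F$ would reach a
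strong cardinal. This is excluded by Lemma~\ref{Preserve}. Now
Theorem~\ref{Recover} gives $F\rest\nu\in W$. By Fact~\ref{FactExt}(c), $\lh(F)$
is not a cardinal of $W$, contradicting Fact~\ref{FactTree}(a).
\end{proof}

\section{Bounding the image of the critical point}

Here we show that a counterexample to Theorem A would produce critical clubs.
Lemmas \ref{Above} and \ref{Barrier}, and the treatment of long extenders in
Lemma~\ref{ClubExists}, adapt arguments from \cite{FS}.

\begin{lemma}\label{Above}
Let $j:V\rightarrow M$ have critical point $\kappa$, with
${}^{\kappa}M\subseteq M$, and let $\Tt$ be the tree from $\cK$ to $\cK^{M}$. Then
every extender used in $\Tt$ has critical point at least $\kappa$, and $\kappa$ is
measurable in $\cK$.
\end{lemma}

\begin{proof}
The models $\cK$ and $\cK^{M}$ agree below $\kappa$. So each $\lh(E_{\xi})$ is a
successor cardinal of $\cK^{M}$ above $\kappa$. If $\crit(E_{\xi})<\kappa$, then by
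Fact~\ref{FactExt}(b) the cofinality of $\lh(E_{\xi})$ is less than $\kappa$ in
$V$, and hence in $M$. This contradicts Theorem~\ref{JSthm} in $M$.

Let $E_{\eta}$ be the first extender applied along the main branch. It has
critical point $\kappa$ and is total on $\cK$. If $\eta=0$, it is on the sequence
of $\cK$ and we are done. Otherwise $\lh(E_{0})$ is a cardinal of
$\cM_{\eta}|\lh(E_{\eta})$ above $\kappa$. The successor of $\kappa$ in that model
is $\kappa^{+\cK}$, which is not an index in $\cK$, so
$\nu(E_{\eta})\geq\lh(E_{0})>\kappa^{+\cK}$. By the initial segment condition and
acceptability, the normal measure of $E_{\eta}$ belongs to
$\cM_{\eta}|\lh(E_{0})=\cK|\lh(E_{0})$.
\end{proof}

\begin{definition}
A \emph{barrier} for $\kappa$ is a pair $(\beta,\Theta)$ such that
$\beta<\kappa<\Theta$, $\Theta$ is a limit cardinal of $\cK$ with
$\cf^{\cK}(\Theta)=\omega$, and no $\delta\in(\beta,\Theta)$ is strong to $\Theta$
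in $\cK$.
\end{definition}

\begin{lemma}\label{Barrier}
If a cardinal $\kappa$ is neither strong nor a limit of strong cardinals in $\cK$,
then it has a barrier.
\end{lemma}

\begin{proof}
Let $D$ be the class of those $\delta$ which are critical points of extenders with
arbitrarily large index on the sequence of $\cK$. Members of $D$ are strong in
$\cK$, so $D\cap(\beta,\kappa]=\emptyset$ for some $\beta<\kappa$. Let $\sigma$ be
the least element of $D$ above $\kappa$, or $\sigma=\ord$ if there is none. For
$\delta\in(\beta,\sigma)$ put
\[ f(\delta)=\sup\{\gamma<\sigma\mid\crit(E^{\cK}_{\gamma})=\delta\}. \]

We claim that $f(\delta)<\sigma$. This is clear if $\sigma=\ord$. Otherwise
suppose that $\delta$ is strong to $\sigma$. Let $\rho>\sigma$ be any limit
cardinal, and let $E$ be on the sequence of $\cK$ with critical point $\sigma$ and
index above $\rho$. In $\Ult(\cK,E)$, $\delta$ is strong to $i_{E}(\sigma)>\rho$,
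hence strong to $\rho$ by Fact~\ref{FactExt}(a). By coherence it is strong to
$\rho$ in $\cK$. Thus $\delta\in D$, a contradiction.

Now let $\Theta_{0}=\kappa+1$. Let $\Theta_{n+1}$ be the least $\cK$-cardinal above
$\Theta_{n}$ and above $f(\delta)$ for all $\delta\in(\beta,\Theta_{n})$. This
sequence is defined in $\cK$, and it is bounded in $\sigma$ because $\sigma$ is
inaccessible in $\cK$ or is $\ord$. The pair $(\beta,\sup_{n}\Theta_{n})$ is a
barrier.
\end{proof}

\begin{lemma}\label{ClubExists}
Let $j$ and $\Tt$ be as in Lemma~\ref{Above}, and let $(\beta,\Theta)$ be a barrier
for $\kappa$. If $\mu$ is a regular cardinal and $\Theta<\mu\leq j(\kappa)$, then
$\Tt$ has a critical club at $\mu$.
\end{lemma}

\begin{proof}
For a node $\xi$, let $\Theta_{\xi}=i_{0,\xi}(\Theta)$ if $[0,\xi]_{T}$ does not
drop, and let $\Theta_{\xi}=\cM_{\xi}\cap\ord$ if it does. Call $\xi$ \emph{low}
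iff $E_{\xi}$ is defined and $\lh(E_{\xi})\leq\Theta_{\xi}$.

\begin{claim}\label{Small}
If $\xi<\mu$ and all nodes before $\xi$ are low, then $\Theta_{\xi}<\mu$.
\end{claim}

\begin{proof}
We use induction on $\xi$. The limit case follows from the regularity of $\mu$.
Let $\xi=\eta+1$ have predecessor $\zeta$, so that
$\crit(E_{\eta})<\lh(E_{\zeta})\leq\Theta_{\zeta}$. Since
$\lh(E_{\eta})\leq\Theta_{\eta}<\mu$, it is enough to represent the ordinals below
$\Theta_{\xi}$ in the ultrapower using only $|\Theta_{\zeta}|$ many functions.

$\blacktriangleright$ Suppose $[0,\xi]_{T}$ does not drop. In $\cM_{\zeta}$,
$\Theta_{\zeta}$ is a limit cardinal of cofinality $\omega$. So functions with
range bounded in $\Theta_{\zeta}$ suffice, and these lie in
$\cM_{\zeta}|\Theta_{\zeta}$.

$\blacktriangleright$ Suppose $[0,\xi]_{T}$ drops. Then $E_{\eta}$ is applied to a
premouse of height at most $\Theta_{\zeta}$, which is enough. This is clear if
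$[0,\zeta]_{T}$ drops. Otherwise that premouse is a level of $\cM_{\zeta}$
projecting to $\crit(E_{\eta})$ or below, while $\Theta_{\zeta}$ is a cardinal of
$\cM_{\zeta}$.
\end{proof}

\begin{claim}\label{AllLow}
Every $\xi<\mu$ is a low node.
\end{claim}

\begin{proof}
Let $\xi<\mu$ be the least counterexample. It is a node, because $\Tt$ has a last
model. Either $\xi$ is the last node or $\lh(E_{\xi})>\Theta_{\xi}$. In both cases
$[0,\xi]_{T}$ does not drop.

We have $\lh(E_{\eta})<\Theta_{\xi}$ for all $\eta<\xi$. It is enough to check this
when $\eta+1\leq_{T}\xi$. Let $\zeta$ be the predecessor of $\eta+1$. As $\zeta$ is
low, $\crit(E_{\eta})<\Theta_{\zeta}$, and so
\[ \lh(E_{\eta})<i_{\zeta,\eta+1}(\crit(E_{\eta}))<\Theta_{\eta+1}
\leq\Theta_{\xi}. \]

Next, $\crit(E_{\eta})\geq\Theta_{\xi}$ whenever $\eta\geq\xi$ and $E_{\eta}$ is
defined. Indeed, $i_{0,\xi}(\beta)=\beta$ by Lemma~\ref{Above}, so no
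$\delta\in(\beta,\Theta_{\xi})$ is strong to $\Theta_{\xi}$ in $\cM_{\xi}$. By
Fact~\ref{FactTree}(a), $\cM_{\eta}|\lh(E_{\eta})$ agrees with $\cM_{\xi}$ below
$\Theta_{\xi}$ and has $\Theta_{\xi}$ as a limit cardinal. So
$\crit(E_{\eta})\notin(\beta,\Theta_{\xi})$ by Fact~\ref{FactExt}(a), and
$\crit(E_{\eta})>\beta$ by Lemma~\ref{Above}.

By normality, no extender used from stage $\xi$ on is applied to a model before
$\cM_{\xi}$. Thus the main branch passes through $\xi$, and from there on its map
is the identity on $\Theta_{\xi}$. Using Claim~\ref{Small},
\[ j(\kappa)=i_{0,\xi}(\kappa)<\Theta_{\xi}<\mu, \]
contrary to our assumption.
\end{proof}

So $\mu$ is a node of $\Tt$, and $\lh(E_{\xi})<\mu$ for all $\xi<\mu$. The branch
$b=[0,\mu)_{T}$ is club in $\mu$. Below we consider only nodes of $b$ above its
finitely many drops. Put $\kappa_{\alpha}=\crit(i_{\alpha,\mu})$. For limit
$\alpha\in b$, normality gives
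\[ \alpha\leq\sup_{\eta<\alpha}\nu(E_{\eta})\leq\kappa_{\alpha}
<\nu(E_{\alpha})\leq\Theta_{\alpha}. \]
Hence $\kappa_{\alpha}=i_{\zeta,\alpha}(\bar\kappa)$ for some $\zeta<_{T}\alpha$
and some $\bar\kappa<\Theta_{\zeta}$. By Fodor's lemma and Claim~\ref{Small}, the
same $\zeta$ and $\bar\kappa$ work for all $\alpha$ in a stationary set $S$. Let
$C$ be the club of limit points $\alpha<\mu$ of $S$ such that
$\lh(E_{\eta})<\alpha$ for all $\eta<\alpha$.

Let $\alpha\in C\cup\{\mu\}$. An ordinal below $i_{\zeta,\alpha}(\bar\kappa)$ has
the form $i_{\gamma,\alpha}(x)$ with $\gamma\in S\cap\alpha$ and
$x<\kappa_{\gamma}$. It is therefore equal to $x$, which is less than $\alpha$. On
the other hand $i_{\zeta,\alpha}(\bar\kappa)\geq\kappa_{\gamma}\geq\gamma$ for all
$\gamma\in S\cap\alpha$. So $i_{\zeta,\alpha}(\bar\kappa)=\alpha$. It follows that
$i_{\alpha,\theta}(\alpha)=\theta$ for $\alpha<\theta$ in $C\cup\{\mu\}$. Together
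with $\kappa_{\alpha}\geq\alpha$ this gives $\crit(i_{\alpha,\theta})=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\lambda=\beth_{\omega_{1}}(|\Theta|)$, a strong limit cardinal of cofinality
$\omega_{1}$. Suppose $j(\kappa)\geq\lambda^{+}$. By Lemma~\ref{ClubExists}, the
tree from $\cK$ to $\cK^{M}$ has a critical club at $\lambda^{+}$. This contradicts
Theorem~\ref{NoClub} for $N=M$ and $\Omega=j(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{Above}, $\kappa$ is measurable in $\cK$. So if the conclusion fails,
then $\kappa$ has a barrier $(\beta,\Theta)$ by Lemma~\ref{Barrier}.

$\blacktriangleright$ Suppose (I) holds. Then Theorem B contradicts the tallness of
$\kappa$.

$\blacktriangleright$ Suppose (II) holds. Let $\lambda>\Theta$ be a strong limit
cardinal of cofinality $\omega$, and let $\mu=\lambda^{+}$. Choose
$j:V\rightarrow M$ with critical point $\kappa$, ${}^{\kappa}M\subseteq M$ and
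$j(\kappa)>\mu$. In $M$, $\lambda$ is a strong limit cardinal of cofinality
$\omega$ between $\kappa$ and $j(\kappa)$. So $M\models2^{\lambda}=\lambda^{+}$ by
elementarity. Since $M$ contains all of ${}^{\omega}\lambda$, which has size at
least $\mu$, we get $(\lambda^{+})^{M}=\mu$. By Theorem~\ref{JSthm} in $M$, $\mu$
is the successor of $\lambda$ in $\cK^{M}$. But $\mu$ is a limit cardinal of
$\cK^{M}$ by Lemma~\ref{ClubExists} and Remark~\ref{RemClub}.
\end{proof}

\section{Equiconsistency}

We now drop the standing assumption on Woodin cardinals.

\begin{thm}\label{Dichotomy}
Either some inner model has a measurable limit of strong cardinals, or $\cK$
exists and every tall cardinal is strong in $\cK$.
\end{thm}

\begin{proof}
Assume that the first alternative fails. If $\delta$ were Woodin in an inner
model, then the $V_{\delta}$ of that model would have a measurable limit of strong
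cardinals with a measurable cardinal above it. Iterating the latter out of the
universe would give the first alternative. So no inner model has a Woodin
cardinal, and $\cK$ exists.

Suppose that $F=E^{\cK}_{\gamma}$ reaches a strong cardinal $\delta$, and let
$\alpha=\crit(F)$. Since $\delta>\alpha$, the elementarity of $i_{F}$ shows that
unboundedly many ordinals below $\alpha$ are strong to $\alpha$. They are strong to
$i_{F}(\alpha)$ in the ultrapower. By Fact~\ref{FactExt}(a), $\alpha$ is strong to
$\delta$ there, so it is measurable. Hence $i_{F}(\cK|\alpha)$, and with it
$\cK|\alpha$, is a model of $\zfc$ with a measurable limit of strong cardinals.
Iterating the top extender of $\cK||\gamma$ out of the universe leaves an inner
model which elementarily extends $\cK|\alpha$. This is again the first
alternative.

Therefore (I) holds. As $\cK$ has no measurable limit of strong cardinals,
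Theorem A says that every tall cardinal is strong in $\cK$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Strong cardinals are tall, which gives one direction of each line. For the other,
assume the statement about tall cardinals and apply Theorem~\ref{Dichotomy}.

If $\kappa$ is a measurable limit of strong cardinals in an inner model, then this
model witnesses (d), and its $V_{\kappa}$ witnesses (a), (b) and (c). Otherwise all
tall cardinals are strong in $\cK$, so $\cK$ is the required model for (a), (b) and
(c). For (d) this second case cannot occur: a measurable limit of tall cardinals
is tall, so it would be a strong limit of strong cardinals in $\cK$.
\end{proof}

Finally, under (I) the characterization of Fernandes and Schindler also describes
the cardinals which can be \emph{made} tall.

\begin{cor}
Assume that no inner model has a Woodin cardinal, that $V=\cK$, and that
\textup{(I)} holds. Then $\kappa$ is tall in some set-generic extension iff
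$\kappa$ is strong or a measurable limit of strong cardinals.
\end{cor}

\begin{proof}
Cardinals of these two kinds are already tall in $V$. Conversely, if $\kappa$ is
tall in $V[g]$, apply Theorem A in $V[g]$, whose core model is $V$.
\end{proof}

\begin{remark}
Hypothesis (I) serves only to keep the critical point of $e'$ out of the interval
$(\alpha,\nu)$ in the proof of Theorem~\ref{Recover}. We have not been able to rule
out such a critical point without it. This is the one obstacle to proving, from
the absence of inner models with a Woodin cardinal alone, that every tall cardinal
is tall in $\cK$.
\end{remark}

\end{document}
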